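# Sharp mixing thresholds for triangle-switch chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Dyer and Greenhill proved that triangle-switch chains on cubic graphs are irreducible, and asked whether they mix rapidly or slowly. We answer this for the chains whose stationary weight is $\lambda^{\#\text{triangles}}$, in every fixed degree $d\ge3$. There are two sharp thresholds, with slow mixing between them and rapid mixing on either side. For cubic graphs they are $\lambda=\sqrt{3n}$ and $\lambda=(n^3/2)^{1/4}$. We also improve both of their bounds on the number of triangles produced by their Chain II.

## 1. Introduction

Let $\Omega$ be the set of simple graphs on $[n]$ with a given degree sequence $(d_v)$, and let $M=\sum_v d_v$. A *switch* replaces edges $xy,wz$ by non-edges $xw,yz$. It is a *make move* with centre $v$ if $yxvwz$ is a path. The inverse of a make move is a *break move*, and both kinds are called *triangle switches*.

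Write $t(G)$ for the number of triangles of $G$. For $\lambda\ge1$, let $\pi_\lambda(G)\propto\lambda^{t(G)}$. Call a chain on $\Omega$ *admissible* if:

- it is reversible with respect to $\pi_\lambda$ and moves by switches;
- every triangle switch, and staying put, has probability at least $(n\lambda)^{-C_0}$ for a fixed $C_0$.

The Metropolis switch chain and Metropolis triangle-switch chain of [3] are admissible. So is the Metropolis process of [1].

### Previous results

Cooper, Dyer and Greenhill proved that triangle switches connect $\Omega$ for cubic graphs [1], then for regular graphs of degree at least 3 [2], and then whenever the minimum degree is at least 3 [3]. In [1] they left rapid mixing open and suggested that mixing might be slow.

The best mixing result I know is in [3]. It concerns modified chains with weight $\lambda^{\min(t(G),\,\log n/\log\log n)}$. For bounded degrees it requires $\lambda\le(\log n)^a$ with $a<1$. A recent preprint [4] proves rapid mixing of the uniform switch chain for all degree sequences. Combining it with [3] removes neither the cut-off nor the restriction on $\lambda$.

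Hysteresis has been observed numerically [5], and non-rigorous calculations predict that graphs shatter into cliques at the scale $\lambda\asymp n^{3/(d+1)}$ [6]. The typical structure of regular graphs with linearly many triangles was determined in [7].

### New results

For $d\ge3$ put
$$D=\binom d2,\qquad T=\binom{d+1}3,\qquad \alpha=\frac DT=\frac3{d+1},\qquad B=\frac{d^{d(d+1)/2}}{(d!)^d}.$$
Let $\psi(y)=(1-y)y^{D-1}$. Its maximum on $[0,1]$ is $\psi_*=(D-1)^{D-1}/D^D$. Define
$$\lambda_-=(dn)^{1/(d-1)},\qquad \lambda_+=(B\psi_*)^{1/T}n^{\alpha}.$$
Let $\tau$ be the worst-start total variation mixing time, at distance $1/4$.

**Theorem 1.** Fix $d\ge3$, $C_0$ and $\varepsilon\in(0,1)$. There are $c,C>0$ such that, for large $n$ with $dn$ even, every admissible chain on $d$-regular graphs satisfies the following.

- **(a)** If $1\le\lambda\le(1-\varepsilon)\lambda_-$, then $\tau\le n^C$.
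- **(b)** If $(1+\varepsilon)\lambda_-\le\lambda\le(1-\varepsilon)\lambda_+$, then $\tau\ge\exp(n^c)$. If also $\lambda\ge\varepsilon\lambda_+$, then $\tau\ge e^{cn}$.
- **(c)** If $\lambda\ge(1+\varepsilon)\lambda_+$, then $\tau\le(n\lambda)^C$.

Part (a) is a special case of a result that does not need regularity.

**Theorem 2.** Fix $d$, $C_0$ and $\varepsilon$ as above. If $3\le d_v\le d$ for all $v$ and $1\le\lambda^{d-1}\le(1-\varepsilon)M$, then every admissible chain has $\tau\le n^C$.

Thus no cut-off is needed, and the range of $\lambda$ grows from sublogarithmic to a power of $n$, with the optimal constant.

Chain II of [1] acts on cubic graphs as follows. Choose a uniform vertex $v$, and let $\Delta_v$ be the number of triangles containing it. With probability $\Delta_v/3$, choose a uniform triangle $vxw$ and a uniform oriented edge $yz$, and attempt the break move deleting $xw,yz$. Otherwise perform a uniform valid make move with centre $v$. Theorem 2 of [1] places the long-run number of triangles in $[0.09n,\,0.63n]$.

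**Theorem 3.** There are $c,C>0$ such that, for large $n$, from any start and at any given time $s\ge Cn$, Chain II has between $0.137n$ and $0.475n$ triangles with probability at least $1-e^{-cn}$.

I do not determine the mixing times of Chains O, I and II of [1], whose stationary laws are not known in general.

**Conventions.** Implicit constants depend only on $d,\varepsilon,C_0$, and $n$ is large. The word "poly" denotes a quantity at most $(n\lambda)^{O(1)}$. Two graphs are *$r$-close* if they differ in at most $r$ edges, and *close* if they are $O(1)$-close. A *clique* always means a copy of $K_{d+1}$, which is necessarily a component. We use standard facts on conductance and path coupling from [8].

## 2. Isoperimetric tools

Let $X$ be a family of graphs on $[n]$ with positive weights $\nu$, such that close graphs have weights within a poly factor. For $A\subseteq X$, let $\partial_rA$ be the set of graphs in $X$ that are $r$-close both to a member of $A$ and to a member of $X\setminus A$.

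Call $Y\subseteq X$ *cohesive* if, for some $r=O(1)$ and all $A\subseteq X$,
$$\min\{\nu(Y\cap A),\ \nu(Y\setminus A)\}\le\mathrm{poly}\cdot\nu(\partial_rA).$$

**Lemma 1.** Suppose $3\le d_v\le d$ for all $v$. If $X=\Omega$, with weights $w(G)=\lambda^{t(G)}$, is cohesive, then every admissible chain has $\tau\le\mathrm{poly}$.

*Proof.* Two $r$-close members of $\Omega$ are joined by at most $r/2$ switches [9]. When the minimum degree is at least 3, every switch is a composition of at most five triangle switches [3].

Hence every graph in $\partial_rA$ is within $O(1)$ moves of a triangle switch crossing the cut $(A,\Omega\setminus A)$. Each crossing move serves $n^{O(1)}$ graphs, so the conductance is at least $1/\mathrm{poly}$. Now apply Cheeger's inequality, the bound on the holding probability, and $\log(1/\min\pi_\lambda)=O(n\log(n\lambda))$. ∎

**Lemma 2.** Let $Y'\subseteq X$ be cohesive. Then $Y\subseteq X$ is cohesive in either of the following cases.

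(i) Every member of $Y$ is close to a member of $Y'$.

(ii) $Y'\subseteq Y$, and from each $x\in Y\setminus Y'$ there is a random step, with law $Q(x,\cdot)$, to a close member of $Y$. Each step strictly increases an integer *level*, which takes $O(n)$ values. For all $y\in Y\setminus Y'$ outside $O(1)$ exceptional levels, the *inflow*
$$\operatorname{In}(y)=\sum_{x\in Y\setminus Y'}\frac{\nu(x)}{\nu(y)}Q(x,y)$$
is at most 1.

*Proof.* Take $r$ to be a large constant. After complementing $A$ if necessary, $\nu(Y'\cap A)\le\mathrm{poly}\cdot\nu(\partial_rA)$.

In case (i), every member of $Y\cap A$ lies in $\partial_rA$ or is close to a member of $Y'\cap A$, and the claim follows.

In case (ii), place mass $\nu(x)$ at each $x\in Y$ and move it by $Q$ until it reaches $Y'$. The total mass visiting $y$ satisfies
$$u(y)=\nu(y)+\sum_{x\in Y\setminus Y'}u(x)Q(x,y).$$
As the level rises, the running maximum of $u/\nu$ on $Y\setminus Y'$ grows by at most 1 at an ordinary level. It grows by at most a poly factor at an exceptional level. So $u\le\mathrm{poly}\cdot\nu$ on $Y\setminus Y'$, and therefore also on $Y'$. All mass starting in $A$ either visits $\partial_rA$ or ends in $Y'\cap A$, which proves the claim. ∎

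A *sweep* of an $N$-element set is the following shuffle. Order the set uniformly at random as $x_1,\dots,x_N$. For $i=1,\dots,N$, apply the transposition $(x_i\,x_j)$, with $j$ uniform in $\{1,\dots,i\}$. The product is a uniform permutation.

## 3. Reduction to the edges in triangles

The *core* of a graph is the spanning subgraph formed by its edges that lie in triangles. Let $\mathcal H$ be the set of graphs $H$ on $[n]$ that equal their core and have $\deg_H(v)\le d_v$ for all $v$. Define
$$r_v=d_v-\deg_H(v),\qquad F=\sum_vr_v=M-2e(H),\qquad \nu(H)=\lambda^{t(H)}\frac{(F-1)!!}{\prod_vr_v!},$$
where $e(H)$ is the number of edges and $(-1)!!=1$.

**Lemma 3.** If $(\mathcal H,\nu)$ is cohesive, then so is $(\Omega,w)$.

*Proof.* Let $r$ be the constant witnessing that $\mathcal H$ is cohesive. Given $H$, place $r_v$ *points* at each vertex $v$. A pairing $P$ of the $F$ points gives a multigraph $H+P$ with degrees $(d_v)$. Let $U_H$ be the uniform law on pairings.

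A pair is *bad* if its edge lies on a cycle of length at most 3 in $H+P$, counting loops and double edges. Let $\delta(P)$ be the number of bad pairs. Each $G\in\Omega$ with core $H$ arises from exactly $\prod_v r_v!$ pairings, all with $\delta=0$.

*Step 1: there are few bad pairs.* There are $O(F^j)$ potential short cycles using $j$ pairs, and each is present with probability $O(F^{-j})$. So $U_H(\delta\le\delta_0)\ge0.9$ for some constant $\delta_0$. Put $\delta_1=\delta_0+2dr$.

Now apply a sweep of the points to a pairing. A nontrivial step $(x\,y)$ replaces pairs $xx',yy'$ by $xy',yx'$, and raises $\delta$ by $O(1)$.

If $x$ and $y$ are at distance more than 4 in the current multigraph, the step does not raise $\delta$. Indeed, a new short cycle must then use both new edges, an old path from $x$ to $x'$, and an old path from $y$ to $y'$. In that case $xx'$, $yy'$ and all pairs on these paths were already bad.

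Given the past, there are $O(\min(i,F-i+1))$ nontrivial choices of $(x_i,x_j)$ at distance at most 4, out of $i(F-i+1)$ choices in all. So each step raises $\delta$ with probability $O(1/F)$. By Markov's inequality there is a constant $\delta_2\ge\delta_1$ with the following property: from any pairing with $\delta\le\delta_1$, the sweep keeps $\delta\le\delta_2$ throughout with probability at least $0.9$.

*Step 2: repair.* Suppose $\delta(P)\le\delta_2$. Switch each loop or repeated edge of $H+P$ with a distant edge, using a rule that depends only on the multigraph. This gives a graph $\Phi(H+P)\in\Omega$ close to $H+P$, whose core is close to $H$.

Each $G\in\Omega$ arises from $n^{O(1)}$ pairs $(H,H+P)$, and each of these comes from at most $\prod_v r_v!$ pairings. Hence, for $E\subseteq\Omega$,
$$\sum_H\nu(H)\,U_H(\delta\le\delta_2,\ \Phi\in E)\le\mathrm{poly}\cdot w(E).\tag{1}$$

*Step 3: colouring.* Fix $A\subseteq\Omega$. Colour each pairing with $\delta\le\delta_2$ according to whether its repair lies in $A$. Give $H$ a colour that has $U_H$-probability at least $0.45$. Call $P$ *wrong* if $\delta(P)\le\delta_1$ and its colour differs from that of $H$. Let $\beta(H)=U_H(\text{wrong})$.

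From a wrong pairing, with probability at least $0.35$ the sweep keeps $\delta\le\delta_2$ and ends with the colour of $H$. It then visits a pairing whose repair lies in $\partial_{r'}A$, for a suitable constant $r'$. A sweep started from $U_H$ has law $U_H$ at every step. Therefore
$$0.35\,\beta(H)\le(F+1)\,U_H(\delta\le\delta_2,\ \Phi\in\partial_{r'}A),$$
and (1) gives
$$\sum_H\nu(H)\beta(H)\le\mathrm{poly}\cdot w(\partial_{r'}A).\tag{2}$$

Suppose that $H'\subset H$ in $\mathcal H$ have different colours and differ in at most $2dr$ edges. Add to each pairing for $H$ fixed pairs representing $H\setminus H'$. This injects the pairings for $H$ into those for $H'$ and preserves the multigraph. If $\delta(P)\le\delta_0$, then either $P$ or its image is wrong. So $\beta(H)+n^{O(1)}\beta(H')\ge0.9$.

If $H_1,H_2$ are $r$-close and have different colours, this applies to one of them together with the core of $H_1\cap H_2$. So every graph in the $r$-boundary of the colouring of $\mathcal H$ is close to one with $\beta\ge n^{-O(1)}$.

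By (2) and the cohesion of $\mathcal H$, one colour class of $\mathcal H$ has weight at most $\mathrm{poly}\cdot w(\partial_{r'}A)$. A graph in $\Omega$ of that colour either has its core in this class or arises from wrong pairings. Applying (2) once more completes the proof. ∎

## 4. Proof of Theorem 2

We show that $\mathcal H$ is cohesive. The hypothesis gives $\lambda=O(\sqrt n)$ and $\lambda^{d-2}=o(n)$.

Let $b(H)$ be the number of edges of $H$ outside its $K_3$ components. For large constants $C_1$ and $C_2$, chosen in this order, define
$$Y_1=\{H:e(H)\le C_1\lambda\},\qquad Y_2=\{H\in Y_1:b(H)\le C_2\},\qquad Y_3=\{H:b(H)=0\}.$$

### The sets $Y_3$ and $Y_2$

Members of $Y_3$ are collections of vertex-disjoint triangles, and have $F\ge n$. Consider the continuous-time chain that deletes each triangle at rate 1, and adds a triangle on three uncovered vertices $x,y,z$ at rate
$$\frac{\lambda\prod_{v\in\{x,y,z\}}d_v(d_v-1)}{(F-1)(F-3)(F-5)}.$$
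It is reversible with respect to $\nu$.

Couple two states that differ in one triangle. They coalesce at rate at least 1. A further discrepancy appears at rate $O(n^2\cdot\lambda n^{-3}+n^3\cdot\lambda n^{-4})=o(1)$. By path coupling the spectral gap is at least $1/2$. The total jump rate is $O(n)$, so the Poincaré inequality for indicator functions shows that $Y_3$ is cohesive. By Lemma 2(i), so is $Y_2$.

### The deletion step

Call an edge of a core *light* if it lies in at most $d-2$ triangles. If every edge at a non-isolated vertex $v$ lies in $d-1$ triangles, then $N[v]$ is a clique. So a non-clique component with $e$ edges has a light edge at every vertex of positive degree, and hence at least $e/d$ light edges.

Give light edges weight $2d$, clique edges weight 1, and other edges weight 0. A non-clique component then has weight at least twice its number of edges. The *deletion step* removes an edge chosen with probability proportional to its weight, and takes the core. This raises $F$, which serves as the level.

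Fix $H$, with parameters $F,e,b$. If $F=0$ it has no predecessors, so assume $F\ge2$. We bound the sum of $\nu(H^+)/\nu(H)$ over its predecessors $H^+$ and deleted edges $xy$.

*Clique edges.* Let $j$ be the number of components of $H$ that are a clique minus one edge and can be completed within $\mathcal H$. Then $2j\le F$, and the sum is
$$j\lambda^{d-1}/(F-1).\tag{3}$$

*Light edges.* Suppose $xy$ lies in $s\le d-2$ triangles $xyz$ of $H^+$. Every edge of $H^+\setminus H$ lies in one of these triangles. Say that $z$ has *type* $i$ if exactly $i$ of $xz,yz$ are missing from $H$, and let $s_i$ count the vertices of type $i$. Then
$$\nu(H^+)/\nu(H)=O(\lambda^sF^{-1-s_1-2s_2}).$$

Given $x$ and $y$, there are $O(F^{s_2})$ choices for $H^+$, since a vertex of type 2 owns a point and the other types are $H$-neighbours of $x$ or $y$.

If $s_0>0$, then $x,y$ are at distance two in $H$, and there are $O(\min(F,b))$ choices for them. Otherwise there are at most $F^2$ choices. So the sum is
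$$O\Big(\lambda^{d-2}\,\frac{\min(F,b)}F+\sum_{s=1}^{d-2}\lambda^sF^{1-s}\Big).\tag{4}$$

### The set $Y_1$

On $Y_1\setminus Y_2$, use the deletion step with the weights in $K_3$ components set to zero. Here $F=(1-o(1))M$.

A predecessor counted in (3) has total weight at least $5j$. So clique edges contribute at most $1/4$ to the inflow.

In (4), the first term is $o(b)$, and the terms with $s\ge2$ are $O(\lambda^2/n)=O(1)$. The term $s=1$ can be improved. The triangle $xyz$ is not a component of $H^+$, so one of its freely chosen vertices is among the $O(C_1\lambda)$ non-isolated vertices of $H$. This reduces the term to $O(C_1\lambda^2/n)=O(C_1)$.

Every predecessor has total weight at least $b>C_2$. The inflow is therefore at most $1/4+o(1)+O(C_1/C_2)<1$. By Lemma 2(ii), $Y_1$ is cohesive.

### The whole of $\mathcal H$

On $\mathcal H\setminus Y_1$, use the deletion step as first defined. A predecessor counted in (3) has total weight at least $(e+1)+(j-1)=e+j$. Since
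$$jM=jF+2je\le F(e+j),$$
clique edges contribute at most $(1-\varepsilon)F/(F-1)$.

Every predecessor has total weight at least $e>C_1\lambda$. Dividing (4) by $e$, and using $b\le e$ and $\max(F,e)\ge M/3$, gives $O(\lambda^{d-2}/M+1/C_1)$. Hence
$$\operatorname{In}(H)\le(1-\varepsilon)\frac F{F-1}+O(1/C_1)+o(1).$$
This is at most 1 except for $O(1)$ values of $F$. Lemmas 2, 3 and 1 now give Theorem 2, and with it Theorem 1(a). ∎

## 5. Proof of Theorem 1(c)

Here the flow builds cliques instead of deleting edges. We first show that turning a closed neighbourhood into a clique is profitable on average.

### An averaging lemma

Let $G$ be $d$-regular and clique-free. For a vertex $v$, let $a_v\ge1$ be the number of non-edges inside $N[v]$. Exactly $2a_v$ edges leave $N[v]$. Partition these edges into classes, using the equivalence relation generated by lying in a common triangle, and let $c_v$ be the number of classes. Put
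$$g_v=T-\#\{\text{triangles meeting }N[v]\},\qquad h_v=c_v-a_v.$$

**Lemma 4.**

1. $\sum_vg_v\ge\sum_va_v$.
2. $\sum_v\big(3g_v-(d+1)h_v\big)$ is at least the number of vertices that lie in triangles.
3. If $3a_v\le d+1$, then $3g_v\ge(d+1)\max(1,h_v)+1$.

The double counting in part 1 follows the idea behind the proofs of the Gan–Loh–Sudakov conjecture by Chase and by Chao and Dong [10].

*Proof of part 1.* Let $i_u$ be the number of independent sets of size 2 or 3 in $L_u=G[N(u)]$. Since $T=\binom d2+\binom d3$, the sum $\sum_u(T-i_u)$ counts pairs $(u,Z)$ in which $Z\subseteq N(u)$ has size 2 or 3 and spans an edge. The sum $\sum_v(T-g_v)$ counts pairs consisting of a vertex $v$ and a triangle meeting $N[v]$.

Group both counts by the set of vertices involved. A triangle contributes 3 to each. A 4-set inducing a triangle with a pendant edge, $K_4$ minus an edge, or $K_4$ contributes 1, 2 or 4 respectively to each. No other set contributes. Therefore
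$$\sum_vg_v=\sum_ui_u\ge\sum_ua_u.\tag{5}$$

*Proof of part 2.* For each $v$, and each edge $uw$ leaving $N[v]$ with $u\in N(v)$, charge $1/|\text{class of }uw|-1/2$ to $u$. The total charge is $\sum_vh_v$. The charges to $u$ are indexed by the ordered pairs $(v,w)$ of distinct non-adjacent vertices of $L_u$.

Suppose $L_u$ has $r$ isolated vertices, and its other $y=d-r$ vertices form $q$ components.

- The $r(d-1)$ pairs with $w$ isolated give at most $1/2$ each.
- If $v$ is isolated, the edges from $u$ to any one nontrivial component lie in a single class. So the non-isolated vertices $w$ give at most $q-y/2$ in total.
- In every remaining pair, $uw$ lies in a triangle. Its class has size at least 2, so the charge is at most 0.

Thus $u$ receives at most $\binom r2+rq$.

There are at least $y(q-1)$ non-edges between different nontrivial components. It follows that
$$i_u\ge\binom r2(1+y)+\binom r3+ryq.$$
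Using $d=r+y$, we obtain
$$3i_u-(d+1)\Big[\binom r2+rq\Big]\ge r\big[(r-1)(y-q)+2q(y-1)\big]\ge0.$$
If $u$ lies in a triangle, the left side is at least 1. For $r\ge1$ this holds because $y\ge2q\ge2$. For $r=0$ it holds because $i_u\ge a_u\ge1$. Now sum over $u$ and use (5).

*Proof of part 3.* Write $a=a_v$. Let $\rho_u$ be the degree of $u$ in the complement of $G[N[v]]$. This is also the number of leaving edges at $u$, and $\sum_u\rho_u=2a$. We use three counts.

- At least $a(d-1)-\sum_u\binom{\rho_u}2$ triples in $N[v]$ contain a non-edge.
- At most $\sum_u\binom{\rho_u}2$ triangles have exactly one vertex in $N[v]$.
- At most $\sum_u\rho_u(a-\rho_u)$ triangles have exactly two vertices $u,u'$ in $N[v]$. Indeed, given $u$, the vertex $u'$ is an end of one of the $a-\rho_u$ non-edges avoiding $u$. The third vertex has at most $\rho_u$ choices, and each triangle is counted twice.

Together these give $g_v\ge a(d+1-2a)$.

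Since $h_v\le a$, the claim follows when $3a<d+1$. Suppose $3a=d+1$. Then $a\ge2$, and the claim again follows unless $h_v=a$. In that case no triangle contains a leaving edge, so $g_v\ge a(d-1)-\binom a2>a(d+1-2a)$, which suffices. ∎

### The flow

Assume $\lambda\ge(1+\varepsilon)\lambda_+$. For $H\in\mathcal H$, let $k$ be the number of cliques and let $m=n-(d+1)k$. Note that $F\le dm$.

Let $\mathcal O$ consist of the graphs with $\lfloor n/(d+1)\rfloor$ cliques and no other edges. This is a single orbit under relabelling. A sweep of the vertex labels moves through close graphs, preserves the uniform law on $\mathcal O$, and ends at a uniform member independent of its start. Hence $|\mathcal O\cap A|\le2n|\mathcal O\cap\partial_rA|$ whenever $|\mathcal O\cap A|\le|\mathcal O|/2$, for a suitable constant $r$.

So $\mathcal O$ is cohesive. By Lemma 2(i), so is $Y'=\{H:m\le C_3\}$ for any constant $C_3$.

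Fix a small $\eta>0$ and then a large $C_3$. For $H\notin Y'$ we define a step $H\to H'$ that raises the level $k$ by one.

**Case A: $H$ has at least $(1-\eta)m$ isolated vertices.** Put a clique on a uniformly chosen set of $d+1$ of them. Then
$$\frac{\nu(H)}{\nu(H')}\le\frac{(dm)^{d(d+1)/2}}{\lambda^T(d!)^{d+1}},\qquad Q(H,H')\le\big(1+O(\eta+1/m)\big)\frac{(d+1)!}{m^{d+1}}.$$
A given $H'$ has at most $k+1$ such predecessors. Since $(d+1)(k+1)+m=n+d+1$, their inflow is at most
$$\big(1+O(\eta+1/m)\big)\frac{B(d+1)(k+1)m^{D-1}}{\lambda^T}\le\big(1+O(\eta+1/C_3)\big)\Big(\frac{\lambda_+}\lambda\Big)^T\le\frac1{1+\varepsilon}.$$

**Case B: more than $\eta m$ vertices outside cliques lie in triangles.** Put $\hat F=F+1$. Given a pairing $P$, call a vertex $v$ outside the cliques of $H$ *clean* if no bad pair is within distance 3 of it in $H+P$. For clean $v$, the local quantities $a_v,g_v,h_v$ are defined in $H+P$. Call $(P,v)$ *good* if $v$ is clean and
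$$\Gamma_v:=\lambda^{g_v}\,\frac mn\,\hat F^{-h_v}\ge\lambda^{\eta/12}.$$

*Claim.* There are $\Omega\big(m\,(F-1)!!\big)$ good pairs.

To prove this, take any $P$ with $\delta(P)\le\delta_0$, and let $G$ be $\Phi(H+P)$ with its cliques removed. Then $G$ has $m+O(1)$ vertices, and a fraction at least $\eta/2$ of them lie in triangles. All but $O(1)$ of its vertices are clean and have the same local quantities in $G$ as in $H+P$. It therefore suffices to find $\Omega(m)$ vertices of $G$ with $\Gamma_v\ge\lambda^{\eta/12}$.

For bounded real $h$, the bounds $1\le\hat F=O(m)$ and $m\le n$ give
$$\frac nm\hat F^h=O\big(n^{\max(1,h)}\big)=O\big(\lambda^{\max(1,h)/\alpha}\big).\tag{6}$$

Suppose that a fraction at least $1/(2d+4)$ of the vertices have $3a_v\le d+1$. By Lemma 4(3) and (6), each of them has $\Gamma_v=\Omega(\lambda^{1/3})$, which is enough.

Otherwise the average of $a_v$ is at least $(d+2)/3-1/6$. By Lemma 4(1,2), the averages $\bar g,\bar h$ then satisfy
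$$\bar g\ge1/\alpha+1/6,\qquad \bar g\ge\bar h/\alpha+\eta/6.$$
By (6), the average of $\log_\lambda\Gamma_v$ is at least $\eta/6-o(1)$. These logarithms are bounded, so a positive fraction of them exceed $\eta/12$. This proves the claim.

*The step.* Choose a good pair $(P,v)$ uniformly, and let $S=N_{H+P}[v]$. Delete all edges of $H$ meeting $S$, take the core, and put a clique on $S$. The result is $H'$.

By the claim, a given $(v,S)$ is chosen with probability $O(m^{-1}\hat F^{-r_v})$, because the $r_v$ points of $v$ must be paired into $S$.

Write $a=a_v$. Let $\ell$ be the number of edges of $H$ leaving $S$, and let $c'$ be the number of classes they form. Let $z$ be the number of edges lost on taking the core.

Since $v$ is clean, the only edges of $P$ inside $S$ are the $r_v$ edges at $v$. Also, each of the $2a-\ell$ edges of $P$ leaving $S$ is a class on its own. Consequently
$$h_v=a+c'-\ell,\qquad e(H')-e(H)=a+r_v-\ell-z,\qquad t(H')-t(H)=g_v.$$
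It follows that
$$\nu(H)/\nu(H')=O\big(\lambda^{-g_v}\hat F^{\,a+r_v-\ell-z}\big).$$

*Counting predecessors.* Fix $H'$ and the bounded integers $a,r_v,\ell,c',z,g_v$. There are at most $n$ choices of $(v,S)$, since $S$ spans a clique of $H'$.

Let $J$ be the graph whose vertices are the $H$-neighbours of $S$ outside $S$, and whose edges are the edges of $H-S$ that form a triangle of $H$ with a vertex of $S$. The outer ends of the edges in one class lie in one component of $J$. So $J$ has at most $c'$ components.

Removing the $z$ lost edges from $J$ leaves a subgraph of $H'$ with at most $c'+z$ components, each of bounded size. Every vertex of $J$ owns a point in $H'$. So $V(J)$ has $O(\hat F^{c'+z})$ possibilities. The graphs $H$ and $H'$ differ only inside $S\cup V(J)$, which leaves $O(1)$ choices for $H$.

Multiplying these bounds, each of the $O(1)$ parameter choices contributes
$$O\Big(n\hat F^{c'+z}\cdot\lambda^{-g_v}\hat F^{\,a+r_v-\ell-z}\cdot m^{-1}\hat F^{-r_v}\Big)=O(1/\Gamma_v)=o(1)$$
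to the inflow at $H'$.

The total inflow from both cases is at most $1/(1+\varepsilon)+o(1)<1$. Lemmas 2, 3 and 1 prove Theorem 1(c). ∎

## 6. Proof of Theorem 1(b)

Let $Z_m$ be the total weight of the clique-free $d$-regular graphs on $[m]$. The graphs in $\Omega$ with exactly $k$ cliques have total weight
$$W_k=\frac{n!}{k!\,m!}\Big(\frac{\lambda^T}{(d+1)!}\Big)^kZ_m,\qquad m=n-(d+1)k.\tag{7}$$
A switch changes $k$ by at most 2. So whenever $k_1<k_0$ and $k_0+1<k_2$, the bottleneck bound gives
$$\tau\ge\frac{\min(W_{k_1},W_{k_2})}{4(W_{k_0}+W_{k_0+1})}.\tag{8}$$

Put $N_m=(dm-1)!!/(d!)^m$. For large $m$, the configuration model is simple and triangle-free with probability bounded away from zero [11]. Hence $Z_m=\Omega(N_m)$.

### The range $(1+\varepsilon)\lambda_-\le\lambda\le c_0n^\alpha$, for a small constant $c_0$

A *block* is a copy of $K_{d+1}$ minus one edge.

**Lemma 5.** In a clique-free $d$-regular graph $G$ on $m$ vertices, the blocks are vertex-disjoint. If $u$ vertices lie in no block, then
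$$t(G)\le\frac{(T-d+1)m}{d+1}-\gamma u$$
for a constant $\gamma=\gamma(d)>0$.

*Proof.* We have $3t(G)=Dm-\sum_va_v$. So it suffices to show that $\sum_va_v\ge\kappa m+\Omega(u)$, where $\kappa=3(d-1)/(d+1)$.

Let $a_*=1$ for $d\le4$ and $a_*=2$ for $d\ge5$, so that $a_*+1>\kappa$. A *cell* is a set $N[v]$ with $a_v\le a_*$. A vertex of a cell is *inner* if its closed neighbourhood is the cell, and *outer* otherwise. No vertex outside a cell is adjacent to an inner vertex. This gives the following table; in the second row, each outer vertex also has one of the missing edges in its neighbourhood.

| Missing edges | Inner vertices | Lower bounds on $a_x$ for outer $x$ | Lower bound on $\sum a_x$ |
|---|---|---|---|
| one (a block) | $d-1$ | $d-1$, twice | $3d-3$ |
| two disjoint ($d\ge5$) | $d-3$ | $d-2$, four times | $6d-14$ |
| two adjacent ($d\ge5$) | $d-2$ | $d-2,\ d-2,\ 2d-4$ | $6d-12$ |

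Outer vertices have $a_x>a_*$. Hence an inner vertex of one cell lies in no other cell.

A vertex common to two cells would therefore have all the inner vertices of either cell as neighbours outside the other. Every cell has at least two inner vertices, and only in the third type does a vertex have two outside neighbours. So both cells are of the third type. But then each has at least three inner vertices, which is impossible. Thus cells are disjoint.

The average of $a_x$ is at least $\kappa$ on a block. It exceeds $\kappa$ by a constant on any other cell, and so does $a_x$ at a vertex in no cell. ∎

Now count the clique-free graphs on $[m]$ with $j$ blocks and $u=m-(d+1)j$ other vertices. Choosing the blocks and then pairing the remaining half-edges gives at most
$$\frac{m!}{j!\,(2(d-1)!)^j}\,(2j+du-1)!!\le\frac{m!\,(dm)^{du/2}}{((d-1)!)^j}$$
graphs. By Lemma 5,
$$Z_m\le m!\Big(\frac{\lambda^{T-d+1}}{(d-1)!}\Big)^{m/(d+1)}\sum_{u\ge0}\big(O(m^{d/2}\lambda^{-\gamma})\big)^u.$$
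Since $\lambda\ge n^{1/(d-1)}$, there is a constant $\sigma\in(0,1)$ such that the last sum is at most 2 for $m\le2n^\sigma$. In this range $W_k\le2V_k$, where
$$V_k=\frac{n!}{k!}\Big(\frac{\lambda^T}{(d+1)!}\Big)^k\Big(\frac{\lambda^{T-d+1}}{(d-1)!}\Big)^{m/(d+1)}.$$
Moreover,
$$\frac{V_{k-1}}{V_k}=\frac{kd(d+1)}{\lambda^{d-1}}\le\frac{dn}{\lambda^{d-1}}\le\frac1{1+\varepsilon}.$$

Take $k_2=\lfloor n/(d+1)\rfloor-2$. The corresponding $m$ is bounded, and a connected $d$-regular circulant graph shows that $Z_m\ge1$. So $W_{k_2}\ge n^{-O(1)}V_{k_2}$. Choosing $k_0$ with $m=n^\sigma+O(1)$, we get
$$W_{k_0}+W_{k_0+1}\le e^{-\Omega(n^\sigma)}W_{k_2}.$$

Finally, Stirling's formula gives
$$W_0\ge e^{-O(n)}n^{dn/2},\qquad W_{k_2}\le e^{O(n)}c_0^{Tn/(d+1)}n^{dn/2}.$$
So $W_0\ge W_{k_2}$ if $c_0$ is small. Then (8), with $k_1=0$, gives $\tau\ge e^{\Omega(n^\sigma)}$.

### The range $c_0n^\alpha\le\lambda\le(1-\varepsilon)\lambda_+$, for any constant $c_0>0$

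**Lemma 6.** If $\lambda=O(n^\alpha)$ and $m\le n$, then $Z_m\le e^{o(n)}N_m$.

*Proof.* We use the random ordering idea of van der Hoorn, Lippner and Mossel [7]. Given an ordering of the vertices, let $q$ be the number of edges whose ends have a common neighbour preceding both. In a uniform ordering, an edge lying in $s$ triangles is counted with probability $s/(s+2)\ge s/(d+1)$. This inequality is strict for $1\le s\le d-2$.

By Section 4, a clique-free graph $G$ has $\Omega(t(G))$ edges with $1\le s\le d-2$. Hence $\mathbb Eq\ge(\alpha+\gamma')t(G)$ for some constant $\gamma'>0$.

Put $x=\lambda^{1/(\alpha+\gamma')}\le n^{1-\Omega(1)}$. Jensen's inequality gives $\lambda^{t(G)}\le\mathbb Ex^q$. Summing over $G$ and using symmetry under relabelling, we get $Z_m\le\sum_Gx^{q(G)}$, where $q$ now refers to the natural order.

Generate the configuration model by always pairing the first unpaired half-edge. Each edge counted by $q$ joins two vertices that are already within distance 2. When $R$ half-edges remain, such a step has conditional probability $O(1/R)$. Therefore
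$$Z_m\le N_m\prod_{R\le dm}\big(1+O(x/R)\big)\le N_me^{O(x\log n)}.\qquad∎$$

Let $\widehat W_k$ be the expression (7) with $N_m$ in place of $Z_m$. Uniformly for $y=m/n$ in compact subsets of $(0,1)$, we have $W_k=e^{o(n)}\widehat W_k$ and
$$\frac{\widehat W_{k+1}}{\widehat W_k}\sim\frac{\lambda^T}{B(d+1)k\,m^{D-1}}=\Big(\frac\lambda{\lambda_+}\Big)^T\frac{\psi_*}{\psi(y)}.$$

Let $y_0$ be the smaller solution in $(0,1)$ of $\psi(y)=(\lambda/\lambda_+)^T\psi_*$. It stays in a compact subset of $(0,1-1/D)$, an interval on which $\psi'>0$. The right side above is less than 1 for $y$ just above $y_0$, and greater than 1 for $y<y_0$.

Take $k_1,k_0,k_2$ corresponding to $y_0+\zeta$, $y_0$, $y_0-\zeta$, for a small constant $\zeta>0$. Both $W_{k_1}$ and $W_{k_2}$ are then at least $e^{\Omega(n)}(W_{k_0}+W_{k_0+1})$. By (8), $\tau\ge e^{\Omega(n)}$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

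The core of a cubic graph consists of $f$ isolated vertices (called *free*), $I$ isolated triangles, $J$ diamonds and $K$ copies of $K_4$. A diamond is $K_4$ minus an edge, and has two *tips* and two *inner* vertices. Thus
$$n=f+3I+4J+4K,\qquad t=I+2J+4K.$$
Put $\xi=t/n$, and let $s(e)$ be the number of triangles containing the edge $e$. We bound the expected one-step change $\mu$ of $t$.

**Break moves.** An edge $e$ is chosen as $xw$ with probability $s(e)/(3n)$. For all but $O(1)$ choices of $yz$, the move is valid and changes $t$ by $-s(xw)-s(yz)$. The mean of $s(yz)$ is $2\xi$. So break moves contribute
$$-\frac{I+8J/3+8K}n-2\xi^2+O(1/n).\tag{9}$$

**Make moves: lower bound.** By [1], every vertex outside a $K_4$ is the centre of a valid make move. The move on $yxvwz$ changes $t$ by at least $1-s(xy)-s(wz)$.

If $vx$ lies in no triangle, then $s(xy)\le1$, with equality only if $x$ lies in exactly one triangle. Charge this loss to $x$, and treat $w$ in the same way. There are $3I+2J$ vertices in exactly one triangle, and each can be charged from only one centre.

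Apart from these charges, the change is at least $1$ at a free centre and at least $0$ at a centre in an isolated triangle. It is at least $-1$ at a tip. It is at least $0$ at an inner vertex, because $y\ne z$. A tip performs a make move with probability $2/3$, so make moves contribute at least $(f-3I-2J-4J/3)/n$. Adding (9),
$$\mu\ge1-\frac{7I+10J+12K}n-2\xi^2-O(1/n)\ge1-7\xi-2\xi^2-O(1/n).$$

**Make moves: upper bound.** By [1, Lemma 7], a uniform make move gains on average at most $8/3$ triangles at a free centre, at most $1$ at a tip, and at most $4$ at an inner vertex. For a centre $v$ in an isolated triangle $vwu$, we improve their bound from 3 to 2.

Let $x,w',u'$ be the outside neighbours of $v,w,u$. They are distinct. Up to exchanging $u$ and $w$, there are two kinds of move.

- The move on $yxvwu$ destroys $vwu$ and can create only $vxw$, $xww'$ and $yuu'$. It gains at most 2, and at most 1 if $yu'$ is not an edge.
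- The move on $yxvuu'$ creates one triangle on $xu$ and at most two on $yu'$. It gains at most 3.

If the second move is valid, then $y$ is neither equal nor adjacent to $u'$. So the first move with the same $y$ is valid and gains at most 1. Pairing these moves shows that the average gain is at most 2.

Make moves therefore contribute at most $(8f/3+4I+4J)/n$. Adding (9),
$$\mu\le\frac83-\frac{5I+28J/3+56K/3}n-2\xi^2+O(1/n)\le\frac83-\frac{14}3\xi-2\xi^2+O(1/n).$$

**Concentration.** For some constant $c_1>0$, these bounds give $\mu\ge c_1$ when $\xi\le0.1373$, and $\mu\le-c_1$ when $\xi\ge0.4749$. Each step changes $t$ by at most 4. So, for small constants $\theta,c_2>0$, the number $t_s$ of triangles at time $s$ satisfies
$$\mathbb Ee^{-\theta t_{s+1}}\le(1-c_2)\,\mathbb Ee^{-\theta t_s}+e^{-\theta(0.1373n-4)}.$$
For $s\ge Cn$ this gives $\mathbb Ee^{-\theta t_s}=O(e^{-0.1373\theta n})$. Markov's inequality then gives $\Pr(t_s<0.137n)\le e^{-\Omega(n)}$. The same argument applied to $e^{\theta t_s}$ gives $\Pr(t_s>0.475n)\le e^{-\Omega(n)}$. ∎

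## References

1. C. Cooper, M. Dyer, C. Greenhill, *Triangle-creation processes on cubic graphs*, arXiv:1905.04490.
2. C. Cooper, M. Dyer, C. Greenhill, *A triangle process on regular graphs*, IWOCA 2021; arXiv:2012.12972.
3. C. Cooper, M. Dyer, C. Greenhill, *Triangle processes on graphs with given degree sequence*, arXiv:2301.08499, version of June 2025.
4. OpenAI, *Polynomial mixing of the switch chain for every graphical degree sequence*, preprint, September 2026.
5. D. Foster, J. Foster, M. Paczuski, P. Grassberger, *Clustering phase transitions and hysteresis: pitfalls in constructing network ensembles*, arXiv:0911.2055.
6. F. Aguirre López, A. C. C. Coolen, *Transitions in loopy random graphs with fixed degrees and arbitrary degree distributions*, arXiv:2008.11002.
7. P. van der Hoorn, G. Lippner, E. Mossel, *Regular graphs with many triangles are structured*, arXiv:1904.02212.
8. D. Levin, Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017, Chapters 7 and 12–14.
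9. P. L. Erdős, Z. Király, I. Miklós, *On the swap-distances of different realizations of a graphical degree sequence*, arXiv:1205.2842.
10. Z. Chase, *The maximum number of triangles in a graph of given maximum degree*, Advances in Combinatorics, 2020; T.-W. Chao, Z. Dong, *A simple proof of the Gan–Loh–Sudakov conjecture*, Electron. J. Combin., 2022.
11. B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980), 311–316.
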